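\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\End}{End}
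\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Intersection homology via algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare algebraic cycles satisfying the incidence conditions of Goresky and MacPherson with motivic intersection cohomology. With rational coefficients, the complex of such cycles computes the cohomology of any motive satisfying a support and a cosupport condition. We deduce that the middle perversity Chow groups of every projective toric variety and every Schubert variety, in any characteristic, are isomorphic to its intersection homology. In positive characteristic the comparison applies to every variety having a resolution whose fibers are paved by affine spaces, and cycles of perversity zero compute the rational higher $K$-theory of every normal quasi-projective variety. An example shows that the last two statements fail in characteristic zero.
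\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homology of a flag variety, or of a smooth projective toric variety, is its group of algebraic cycles modulo rational equivalence. For Schubert varieties and singular toric varieties, the theory which retains Poincar\'e duality is intersection homology. One would like to know whether it, too, is a group of algebraic cycles.

Goresky and MacPherson gave two descriptions of intersection homology. The first uses chains whose incidence with the strata is bounded by a perversity \cite{GM1}. The second uses a complex of sheaves characterized by a support and a cosupport condition \cite{GM2}. Each has an algebraic counterpart. Corti and Hanamura \cite{CH} and Wildeshaus \cite{Wi} studied a motivic intersection complex, whose existence is conjectural in general. Friedlander and Ross \cite{FR} imposed the incidence conditions on algebraic cycles. Ross \cite{Ro} then introduced a variant $A^w_{r,\ol p}(X)$ of their perverse Chow groups, on which he constructed intersection pairings in several cases.

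Friedlander and Ross asked how the two approaches are related, and left open the dependence of their groups on the stratification. A basic difficulty is to produce cycles which satisfy the incidence conditions. Orbit closures generate the Chow groups of a toric or Schubert variety, but they rarely qualify. Cycles pushed forward from a resolution usually fail as well, unless the resolution is small. The lifting theorem of \cite{BBFGK} provides suitable topological chains, but not algebraic ones.

In this paper we impose the incidence conditions on Bloch's cycle complex, obtaining groups $\CH^a_{\ol p}(X,n)$. Our main result, Theorem \ref{main}, identifies them with the motivic cohomology of any motive on $X$ satisfying analogues of the support and cosupport conditions. With rational coefficients, it has the following consequences.
\begin{itemize}
\item If $X$ is a complex projective toric variety or a Schubert variety, of dimension $d$, and $\ol m$ is the middle perversity, then
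$$\CH^{d-r}_{\ol m}(X)\ \cong\ A^w_{r,\ol m}(X)\ \cong\ IH_{2r}(X,\Q).$$
The $\ell$-adic statement holds in every characteristic (Theorem \ref{toricschubert}). The coefficients of Kazhdan-Lusztig polynomials of finite Weyl groups are ranks of perverse Chow groups (Corollary \ref{KLcor}).
\item In positive characteristic, suppose $X$ has a resolution whose geometric fibers are paved by affine spaces. Then the groups $\CH^a_{\ol m}(X,n)$ are the cohomology groups of the motivic intersection complex (Theorem \ref{paved}).
\item In positive characteristic, every normal quasi-projective variety satisfies
$$\textstyle\bigoplus_a \CH^a_{\ol 0}(X,n)\cong K_n(X)\qquad (n\geq 0)$$
(Theorem \ref{zero}). Cycles meeting the strata properly thus form a Chow ring, and they satisfy a moving lemma even with respect to subvarieties of the singular locus (Corollary \ref{moving}).
\end{itemize}
The first statement holds for the orbit stratification and its refinements, and the others for every sufficiently fine stratification.

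The proof does not move cycles directly. The cosupport condition says that a cohomology class with allowable support is the same thing as an allowable cycle, so it is enough to move supports. A class which comes from vector bundles is pulled back from a product of Grassmannians, where its support can be moved by a general translation. In positive characteristic the support condition reduces us to such classes.

In characteristic zero there is an obstruction, which lies in the cohomology of Du Bois complexes and can be nonzero. We remove it for Schubert varieties by a vanishing theorem for logarithmic forms (Proposition \ref{vanishing}), proved using the Poisson structure of the flag variety.

Several ingredients have known sources. Pulling back $K$-theory from Grassmannians goes back to Fulton \cite{Fu75}. Its combination with doubling and general translation is Levine's method for smooth varieties \cite{Le}. The relation between $K_0$ and zero-cycles avoiding the singular locus originates in \cite{LW}; see \cite{Le2} for a recent account, which also recalls Levine's earlier attempt at a Chow ring of a singular variety. The existence of the motivic intersection complex in our setting is essentially known (compare \cite{dCM, SW}). What is new here is its computation by cycles on $X$.

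In \S\ref{sec:cycles} we fix notation and state the comparison theorem, which is proved in \S\ref{sec:proof}. The three applications occupy \S\S\ref{sec:zero}--\ref{sec:schubert}. In \S\ref{sec:example} we give a surface on which the obstruction does not vanish, and in \S\ref{sec:further} we record what remains open.

\medskip
\textbf{Conventions.} The ground field $k$ is algebraically closed, and $\ell$ is a prime invertible in $k$. Schemes are quasi-projective over $k$, and varieties are integral. All groups of cycles and all $K$-groups are tensored with $\Q$. A set of negative dimension is empty.

\section{Cycles, equivalence relations, and motives}\label{sec:cycles}

Let $X$ be a variety of dimension $d$. A \textit{stratification} is a finite partition of $X$ into smooth irreducible locally closed subsets, the closure of each being a union of strata. We write $U$ for the dense stratum.

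A \textit{perversity} $\ol p$ is a sequence of integers with $p_0=p_1=0$ and $p_i\leq p_{i+1}\leq p_i+1$. If $x$ lies in a stratum $S$ of codimension $i$, we put $p(x)=p(S)=p_i$. The \textit{middle perversity} $\ol m$ has $m_i=\lfloor (i-1)/2\rfloor$ for $i\geq 1$. On complex cycles it imposes exactly the middle perversity condition of \cite{GM1}.

\begin{definition}
Fix $\ol p$ and an integer $a$. A closed subset $W\subset X\times\Delta^n$ is \textit{allowable} if
$$\dim\bigl(W\cap(S\times F)\bigr)\leq \dim(S\times F)-a+p(S)$$
for every stratum $S$ and every face $F\subseteq\Delta^n$. Let $z^a_{\ol p}(X,n)$ be the span of the allowable subvarieties of codimension $a$. These groups form a simplicial subgroup of Bloch's complex \cite{Bl}. We denote its homology by $\CH^a_{\ol p}(X,n)$, and omit $n$ when it is zero.
\end{definition}

Allowable sets are stable under finite unions and under pull-back by face and degeneracy maps. Since $p_i<i$ for $i\geq1$, every allowable subvariety of codimension $a$ meets $U\times\Delta^n$.

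\medskip
\textbf{Weak equivalence.} Put $r=d-a$. Then $z^a_{\ol p}(X,0)$ is the group of $r$-cycles of perversity $\ol p$ in \cite{FR, Ro}. Ross's group $A^w_{r,\ol p}(X)$ is its quotient by the cycles $[g(0)]-[g(\infty)]$, where $g$ is a rational function on an $(r+1)$-dimensional subvariety and both fibers $g(0)$, $g(\infty)$ of its graph are allowable. There is a canonical surjection
\begin{equation}\label{weak}
\CH^a_{\ol p}(X)\longrightarrow A^w_{r,\ol p}(X).
\end{equation}
Indeed, let $W\subset X\times\Delta^1$ be an allowable subvariety with nonzero boundary. That boundary is the divisor of the norm $g$ of $t_0/t_1$ on the closure of the image of $W$ in $X$. By properness, $g$ is integral over the local rings of this subvariety away from one face of $W$, and $1/g$ is integral away from the other. Hence $g(0)$ and $g(\infty)$ are allowable.

\medskip
\textbf{Motives.} Let $\DM(Y)$ be the category of constructible Beilinson motives \cite{CD}. We use its six operations, localization, purity, homotopy invariance, continuity, and invariance under finite surjective radicial maps. The $\ell$-adic and Betti realizations commute with the six operations \cite{Ay1, Ay2}.

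We write $M\tw c=M(c)[2c]$ and $H^\nu(Y,M)=\Hom(\Q_Y,M[\nu])$, and we suppress evident pull-backs. For a locally closed $i_V:V\to Y$ we put
$$\Q_{V!}=i_{V!}\Q_V,\qquad H^\nu_V(Y,M)=H^\nu(V,i_V^!M).$$
We need three comparison results.
\begin{enumerate}
\item[(M1)] If $Y$ is smooth of pure dimension $e$, then $H^\nu_Z(Y,\Q\tw c)=\CH_{e-c}(Z,-\nu)$ \cite{CD}. In particular, suppose $Z$ has codimension at least $c$. Then this group vanishes for $\nu\neq0$, and for $\nu=0$ it is the group of codimension $c$ cycles supported on $Z$. Pull-back to a smooth subvariety meeting $Z$ properly is given by intersection of cycles.
\item[(M2)] For every $Y$ there is a natural decomposition $KH_n(Y)=\bigoplus_c H^{-n}(Y,\Q\tw c)$ \cite{Ci}, \cite[\S14.2]{CD}. In positive characteristic, $K_n(Y)=KH_n(Y)$ \cite{We}.
\item[(M3)] In characteristic zero, let $\cC_Y^{<c}$ be the cone of the map from $L\Omega^{<c}_{Y/\Q}$ to the Zariski direct image of its cdh sheafification. A class in $H^0(Y,\Q\tw c)$ has a natural obstruction in $H^{2c-1}(Y,\cC_Y^{<c})$, and it comes from $K_0(Y)$ if the obstruction vanishes. This is due to \cite{CHSW, CHW}; see \cite[\S1.2]{EM} for this formulation.
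\end{enumerate}

\medskip
\textbf{Differential forms.} In characteristic zero, let $\DB^u_Y$ be the Du Bois complex of $u$-forms \cite{DB}. It computes the cdh cohomology of $\Omega^u_{/k}$ \cite{HJ}. For $V$ locally closed in $Y$, let $\DB^u_{V!}$ be the fiber of $\DB^u_{\ol V}\to\DB^u_{\ol V\setminus V}$. These complexes have coherent cohomology and satisfy the K\"unneth formula. They are functorial in the pair $(\ol V,\ol V\setminus V)$, compatibly with the de Rham differential. A decomposition of $V$ into an open and a closed subset gives an exact triangle.

If $V$ is smooth, and $\pi$ is a resolution of $\ol V$ in which the complement of $V$ is a normal crossing divisor $E$, then
\begin{equation}\label{steenbrink}
\DB^u_{V!}=R\pi_*\bigl(\Omega^u(\log E)(-E)\bigr),\qquad \cH^q\DB^u_{V!}=0\ \text{ for }u+q>\dim V.
\end{equation}
The vanishing is Steenbrink's theorem \cite{St}.

\begin{definition}\label{small}
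In positive characteristic, a motive on $X$ is \textit{$\ol p$-small} if it has the form $f_!\Q_Y$, where $f:Y\to X$ satisfies $\dim f^{-1}(x)\leq p(x)$ for all $x$.

In characteristic zero, it is \textit{$\ol p$-small} if it has the form $\Q_{V!}\tw{-j}$ with $V\subset X$ locally closed, where
\begin{enumerate}
\item $0\leq j\leq p(x)$ for all $x\in\ol V$, and
\item $j+q\leq p(x)$ whenever $q>0$ and $x$ lies in the support of some $\cH^q\DB^u_{V!}$.
\end{enumerate}
\end{definition}

Our support and cosupport conditions on a motive $\cI\in\DM(X)$ are the following.
\begin{enumerate}
\item[(S)] $\cI$ lies in the smallest class which contains the $\ol p$-small motives and is closed under extensions and direct summands.
\item[(C)] For all $a$ and $n$, every stratum $S\neq U$, and every locally closed $Z\subset S\times\Delta^n$ of codimension at least $a-p(S)$ in $S\times\Delta^n$, we have
$$H^\nu_Z(X\times\Delta^n,\cI\tw a)=0\quad\text{for }\nu\leq1.$$
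\end{enumerate}

\begin{theorem}\label{main}
Let $\cI\in\DM(X)$ satisfy (S) and (C), and fix an isomorphism $\cI|_U\cong\Q_U$. Then for all $a$ and all $n\geq0$ there is a canonical isomorphism
$$\CH^a_{\ol p}(X,n)\ \cong\ H^{2a-n}(X,\cI(a)).$$
For $n=0$ it sends $\alpha$ to the image of the unique class with supports in $|\alpha|$ which restricts to the usual cycle class on $U$.
\end{theorem}

\section{Moving supports}\label{sec:proof}

Let $V$ be open in a scheme $Y$, and let $D$ be obtained by gluing two copies of $Y$ along $Y\setminus V$. The folding map $\phi:D\to Y$ is finite, so $D$ is quasi-projective. Restriction to the first copy gives a splitting $\phi_*\Q_D=\Q_Y\oplus\Q_{V!}$. By (M2) we may therefore regard $H^0(Y,\Q_{V!}\tw c)$ as a subspace of $KH_0(D)$.

\begin{lemma}\label{translate}
Suppose $\xi\in H^0(Y,\Q_{V!}\tw c)$ comes from $K_0(D)$. Given finitely many locally closed subsets $A\subset Y$, there is a closed $Z\subset Y$ such that $\xi$ vanishes on $Y\setminus Z$ and $\dim(Z\cap A)\leq\dim A-c$ for each $A$.
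\end{lemma}

\begin{proof}
We treat each connected component of $D$ separately. Every vector bundle is the tensor product of a globally generated bundle and the inverse of a very ample line bundle. So any element of $K_0(D)$ is pulled back by a morphism $g:D\to\Gamma$ to a product of Grassmannians. Taking components of weight $c$ in (M2), we find $\xi=g^*[\gamma]$ for a codimension $c$ cycle $\gamma$ on $\Gamma$.

Translation by the product of general linear groups does not change $[\gamma]$. By Kleiman's theorem \cite{Kl}, the preimage of a general translate meets each component of each $\phi^{-1}(A)$ in codimension at least $c$. Replace $\gamma$ by such a translate and take $Z=\phi(g^{-1}|\gamma|)$.
\end{proof}

For $J\subseteq\{0,\ldots,n\}$, let $\Delta^n_J$ be the complement in $\Delta^n$ of the faces $t_i=0$, $i\in J$. For $M\in\DM(X)$ put $M_J=M\boxtimes\Q_{\Delta^n_J!}$, and define
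$$G^\nu(M;n,J)=\varinjlim_{W\text{ allowable}}H^\nu\bigl((X\times\Delta^n)\setminus W,\ M_J\tw a\bigr).$$

\begin{proposition}\label{efface}
If $M$ satisfies (S), then $G^0(M;n,J)=0$ for all $a$, $n$, and $J$.
\end{proposition}

\begin{proof}
The functor $G^0$ is cohomological in $M$, so we may assume $M$ is $\ol p$-small. Let $\xi$ be a class defined on the complement of an allowable set $W$.

First suppose the characteristic is positive and $M=f_!\Q_Y$. By localization we may decompose $Y$ into locally closed pieces. Choosing transcendence bases at generic points and using Noetherian induction, we may assume $Y$ is quasi-finite over $S\times\PP^e$, where $S$ is a stratum and $e\leq p(S)$. By Zariski's main theorem, $Y$ is open in a scheme $\ol Y$ finite over $\ol S\times\PP^e$. Since $\ol p$ is non-decreasing, the proper map $\ol Y\to X$ again has fibers of dimension at most $p(x)$.

Let $Y'\subset\ol Y\times\Delta^n$ be the preimage of the complement of $W$, and put $V=Y'\cap(Y\times\Delta^n_J)$. Then $\xi\in H^0(Y',\Q_{V!}\tw a)$, and by (M2) Lemma \ref{translate} applies to it. Take for the sets $A$ the preimages of the $S'\times F$, for all strata $S'$ and faces $F$. They have dimension at most $\dim(S'\times F)+p(S')$. The union of $W$ and the image of the resulting set $Z$ is therefore closed and allowable, and $\xi$ vanishes on its complement.

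Now suppose the characteristic is zero and $M=\Q_{V!}\tw{-j}$. Put
$$c=a-j,\qquad Y=\ol V\times\Delta^n,\qquad V'=V\times\Delta^n_J.$$
Then $\xi\in H^0(Y\setminus W,\Q_{V'!}\tw c)$, and $c\geq a-p(x)$ on $\ol V$. If $c\leq0$, then $Y$ is allowable and we are done. Otherwise, by Lemma \ref{translate} it suffices to kill the obstruction (M3) on the double $D$ of $Y$ by enlarging $W$.

This obstruction lies in $H^{2c-1}(Y\setminus W,\cC)$, where $\cC$ is the summand of $\phi_*\cC_D^{<c}$ complementary to $\cC_Y^{<c}$. The Hodge filtration expresses $\cC$ as an iterated extension of complexes $\cC^u[-u]$, $0\leq u<c$, with quasi-coherent cohomology. Hence the obstruction group is built from subquotients of the finitely many nonzero groups
\begin{equation}\label{coherent}
H^s(Y\setminus W,\cH^q\cC^u),\qquad s=2c-1-u-q\geq c-q.
\end{equation}
It is enough to show that each of these has zero limit over $W$.

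The complex $L\Omega^u$ lies in degrees $\leq0$, so for $q>0$ only the cdh term contributes to $\cH^q\cC^u$. That term is an iterated extension of the complexes $\Omega^{b}_{k/\Q}\otimes_k\DB^{u-b}_{V'!}$. By \eqref{steenbrink}, the complexes $\DB^*_{\Delta^n_J!}$ are vector bundles. The K\"unneth formula then shows that $\cH^q\cC^u$ is supported on $\Sigma\times\Delta^n$, where $\Sigma$ is the union of the supports of the $\cH^q\DB^*_{V!}$. For $q\leq 0$ we take $\Sigma=\ol V$. In both cases Definition \ref{small} gives
$$s\geq a-j-q\geq a-p(x)\qquad\text{for all }x\in\Sigma.$$

Choose a projective closure of $Y\setminus W$, and $s$ general hypersurfaces of large degree containing its boundary. Their linear system has no base points on $Y\setminus W$. Hence they cut out on $(\Sigma\times\Delta^n)\setminus W$ a set $Z$ such that $W\cup Z$ is allowable. The sheaf $\cH^q\cC^u$ has the same cohomology on $Y\setminus(W\cup Z)$ as on the union of the complements of the hypersurfaces. This is a union of $s$ affine open sets, so its cohomology in degree $s$ vanishes. Thus \eqref{coherent} has zero limit.
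\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $G^\nu(n,J)=G^\nu(\cI;n,J)$, and put
$$H^\nu(n,J)=H^\nu(X\times\Delta^n,\cI_J\tw a),\qquad
\Phi^\nu(n,J)=\varinjlim_W H^\nu_W(X\times\Delta^n,\cI_J\tw a).$$
There are long exact sequences
\begin{equation}\label{supports}
H^{-1}(n,J)\to G^{-1}(n,J)\xrightarrow{\ \delta\ }\Phi^0(n,J)\to H^0(n,J)\to G^0(n,J)=0.
\end{equation}
Every allowable set on a face is the restriction of an allowable set, namely of its preimage under a degeneracy. So for $i\notin J$, restriction to the $i$th face gives exact sequences
\begin{equation}\label{faces}
E^\nu(n,J\cup\{i\})\to E^\nu(n,J)\xrightarrow{\ d_i\ }E^\nu(n-1,J)\to E^{\nu+1}(n,J\cup\{i\})
\end{equation}
for each of $E=\Phi,H,G$. Here $J$ is renumbered in the third term.

We first compute $\Phi^\nu$ for $\nu\leq 0$. Let $W$ be allowable. Filtering by strata and using (C), we see that cohomology with supports in $W\setminus(U\times\Delta^n)$ vanishes in degrees $\leq1$. Hence restriction to $U\times\Delta^n$ is bijective on $H^\nu_W$ for $\nu\leq0$. By (M1),
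$$\Phi^\nu(n,\emptyset)=0\ \ (\nu<0),\qquad \Phi^0(n,\emptyset)=z^a_{\ol p}(X,n),$$
compatibly with the face maps. Induction on $|J|$ using \eqref{faces} now gives $\Phi^\nu(n,J)=0$ for $\nu<0$, and
$$\Phi^0(n,J)=\bigcap_{i\in J}\ker d_i\ \subset\ z^a_{\ol p}(X,n).$$

Write $\partial$ for $\{0,\ldots,n\}$ and $\Lambda$ for $\{1,\ldots,n\}$. The groups $\Phi^0(n,\Lambda)$, with differential $d_0$, form the normalized complex of $z^a_{\ol p}(X,\bullet)$. Therefore
$$\CH^a_{\ol p}(X,n)=\Phi^0(n,\partial)\big/d_0\Phi^0(n+1,\Lambda).$$
By homotopy invariance, $H^*(n,\Lambda)=0$ for $n\geq1$. So \eqref{faces} identifies $H^0(n,\partial)$ with $H^{-n}(X,\cI\tw a)=H^{2a-n}(X,\cI(a))$.

By \eqref{supports}, the map $\Phi^0(n,\partial)\to H^0(n,\partial)$ is surjective, with kernel $\delta G^{-1}(n,\partial)$. Since $G^0(n+1,\partial)=0$, the map $d_0:G^{-1}(n+1,\Lambda)\to G^{-1}(n,\partial)$ is surjective. Since $H^*(n+1,\Lambda)=0$, the map $\delta:G^{-1}(n+1,\Lambda)\to\Phi^0(n+1,\Lambda)$ is bijective. As $\delta$ commutes with $d_0$, the kernel is exactly $d_0\Phi^0(n+1,\Lambda)$.
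\end{proof}

\section{Cycles of perversity zero}\label{sec:zero}

On a normal space, intersection homology of perversity zero is cohomology. In this section we prove the corresponding statement for algebraic cycles.

\begin{theorem}\label{zero}
Let $X$ be normal. In characteristic zero, assume also that $\cH^q\DB^u_X=0$ for all $u$ and all $q>0$. Then $X$ has a stratification such that, for it and for all its refinements,
$$\CH^a_{\ol0}(X,n)\cong H^{2a-n}(X,\Q(a)).$$
In particular these groups form a bigraded ring which is unchanged by refinement. In positive characteristic, $\bigoplus_a\CH^a_{\ol0}(X,n)\cong K_n(X)$.
\end{theorem}

We use a standard property of the weight zero part of a motive; compare \cite{AZ}. For $g:Y\to\operatorname{Spec}k$ we write $h(Y)=g_*\Q_Y$.

\begin{lemma}\label{weightzero}
Let $N\in\DM(k)$ lie in the thick subcategory generated by the $h(Y)$ with $Y$ smooth and projective. If the $\ell$-adic realization of $N$ has no cohomology in degree $\nu$, then $H^\nu(k,N)=0$.
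\end{lemma}

\begin{proof}
For connected $Y$ we have $h(Y)=\Q\oplus\wt h(Y)$, and $H^*(k,\wt h(Y))=0$ by (M1). Hence there is a triangle $N_0\to N\to N_1$, where $N_0=\bigoplus_\mu H^\mu(k,N)\otimes\Q[-\mu]$ and $N_1$ lies in the thick subcategory generated by the $\wt h(Y)$.

By continuity, all of this descends to a finitely generated field. There the realization of $N_0$ has Frobenius weight zero, while by Deligne's theorem that of $N_1$ has only positive weights. The connecting maps therefore vanish, so $H^\nu(k,N)\otimes\Q_\ell$ injects into the realization of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
The motive $\Q_X$ is $\ol0$-small. By Theorem \ref{main} and (M2), we need only verify (C). For strata inside the smooth locus it follows from (M1), and if it holds for $S$, it holds for the pieces of any subdivision of $S$. By Noetherian induction it thus suffices to prove it for a dense open subset $S$ of a given proper closed subvariety of $X$.

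Put $N=i_S^!\Q_X$. This motive lies in the thick subcategory generated by the $g_*\Q_Y$ with $g:Y\to S$ proper \cite[\S1]{PL}. Over the perfect closure of $k(S)$, de Jong's alterations allow us to take the generators smooth and projective. Shrink $S$ and use continuity. We may then assume that on a finite radicial cover $S'\to S$, the motive $N$ lies in the thick subcategory generated by finitely many $g_*\Q_Y$, with $g:Y\to S'$ smooth and projective. In particular $N$ is dualizable.

Let $Z\subset S\times\Delta^n$ have codimension at least $a$. By localization we may decompose $Z$ into locally closed pieces. So we may assume $Z$ is smooth and irreducible of codimension $b\geq a$. We may also assume it has a smooth connected cover $Z'$, composed of a finite \'etale and a finite radicial map, such that $Z'\to S$ lifts to $S'$ and the components of each $Y\times_{S'}Z'$ have geometrically connected fibers. Since $N$ is dualizable, purity and the trace give
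$$H^\nu_Z(X\times\Delta^n,\Q\tw a)=H^\nu(Z,N\tw{a-b})\ \subset\ H^\nu(Z',N\tw{a-b}).$$

If $b>a$, the last group vanishes for the generators by (M1), and hence for $N$. If $b=a$, choose a closed point $z\in Z'$. Restriction $H^*(Z',-)\to H^*(z,-)$ is bijective for the generators by (M1), and hence for $N$.

The realization of $N|_z$ is a stalk of $Ri_S^!\Q_\ell$. The strict local schemes of $X$ are normal, so they remain nonempty and connected when the preimage of $\ol S$ is removed. This stalk therefore vanishes in degrees $\leq1$, and Lemma \ref{weightzero} completes the proof.
\end{proof}

\begin{corollary}\label{moving}
In the situation of Theorem \ref{zero}, let $A_1,\ldots,A_s$ be any locally closed subvarieties of $X$. Every class in $\CH^a_{\ol0}(X)$ has a representative $\alpha$ with $\dim(|\alpha|\cap A_i)\leq\dim A_i-a$ for all $i$.
\end{corollary}

\begin{proof}
Refine the stratification so that each $A_i$ is a union of strata, and apply the theorem to both stratifications.
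\end{proof}

The product can now be computed in the classical way. Move $\alpha$ so that it meets each $|\beta|\cap S$ properly, intersect on $U$, and take the closure. Indeed $|\alpha|\cap|\beta|$ is then allowable, so the product class with these supports is determined on $U$.

\section{Resolutions with paved fibers}\label{sec:paved}

A scheme is \textit{paved} if it has a finite filtration by closed subsets whose successive differences are affine spaces. In this section $\pi:\wt X\to X$ is a projective resolution all of whose geometric fibers are paved, and $M=\pi_*\Q_{\wt X}$.

Let $S$ be smooth. An \textit{Artin motive} on $S$ is a summand of the direct image of $\Q$ under a finite \'etale map; these form a semisimple category. We call a motive \textit{split} if it is a finite sum $\bigoplus_jA_j\tw{-j}$ with the $A_j$ Artin. By (M1), morphisms between split motives are triangular with respect to $j$. It follows that summands of split motives are split.

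A stratification is \textit{adapted} if $\pi$ is an isomorphism over $U$ and each $i_S^*M$ is split. Refinements of adapted stratifications are adapted. To see that one exists, note that the fiber over any point $\eta\in X$ is paved over a finite extension of $k(\eta)$. There its motive is an iterated extension of motives $\Q\tw{-j}$, and the extensions are trivial because $H^1(-,\Q\tw c)$ vanishes on fields. Hence $M|_\eta$ is split, and we conclude by continuity and Noetherian induction.

We normalize the intersection complex to lie in degree zero on $U$. The proof below is the intersection form argument of de Cataldo and Migliorini.

\begin{proposition}\label{ICexists}
The motive $M$ has an indecomposable summand $\IC_X$, unique up to isomorphism, whose realization is the intersection complex. For a stratum $S$ of codimension $i>0$ in an adapted stratification, there are Artin motives $A_j$, $A'_j$ with
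$$i_S^*\IC_X=\bigoplus_{0\leq 2j<i}A_j\tw{-j},\qquad i_S^!\IC_X=\bigoplus_{2j>i}A'_j\tw{-j}.$$
\end{proposition}

\begin{proof}
Since $M$ is self-dual up to twist, the motives $i_S^!M$ are also split. By localization, the endomorphisms of $M$ which vanish on every stratum form a nilpotent ideal. Taking diagonal components on the strata, we see that $\End(M)$ is finite-dimensional modulo a nilpotent ideal. Hence $M$ is a finite sum of objects with local endomorphism rings. Exactly one of them, which we call $\cI$, is nonzero on $U$.

We have $\End(M)=\CH_d(\wt X\times_X\wt X)$ \cite{Jin}, so every endomorphism of $M$ over an open subset extends to $X$. Consequently $\cI$ remains indecomposable on every nonempty open subset.

By the decomposition theorem \cite{BBD}, the realization of $\cI$ is a sum of shifted intersection complexes. Suppose one of them has proper support. This support is the closure of a stratum $S$, and $i_S^!\cI\to i_S^*\cI$ is nonzero on the realization at a general point of $S$. So one of its diagonal components $A'_j\to A_j$ is nonzero. By semisimplicity, the identity of some nonzero $A\tw{-j}$ factors as
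$$A\tw{-j}\to i_S^!\cI\to i_S^*\cI\to A\tw{-j}.$$
Then $i_{S*}A\tw{-j}$ is a summand of $\cI$ on the open set $X\setminus(\ol S\setminus S)$, a contradiction.

Thus $\IC_X:=\cI$ realizes to the intersection complex. The ranges for $j$ are the support and cosupport conditions of that complex.
\end{proof}

In characteristic zero we consider the following condition on an adapted stratification.
\begin{enumerate}
\item[(DB)] For every stratum $S$, the Artin motives in $i_S^*M$ are constant. Moreover, for $q>0$ the sheaves $\cH^q\DB^u_{S!}$ are supported on the union of the strata of codimension greater than $2q$ in $\ol S$.
\end{enumerate}

\begin{theorem}\label{paved}
Give $X$ an adapted stratification. In characteristic zero, assume that it refines one satisfying (DB). Then
$$\CH^a_{\ol m}(X,n)\cong H^{2a-n}(X,\IC_X(a)),$$
and this group is a direct summand of $\CH^a(\wt X,n)$. Moreover:
\begin{enumerate}
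\item If $\wt X$ is paved, then $\CH^a_{\ol m}(X)\otimes\Q_\ell\cong IH^{2a}(X,\Q_\ell(a))$. Over $\C$ the same holds with $\Q$ in place of $\Q_\ell$.
\item If $X$ is projective, then $\CH^a_{\ol m}(X)\cong A^w_{d-a,\ol m}(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every twist in $i_S^!\IC_X$ has $j>m_i$. A set $Z$ as in (C) therefore has codimension greater than $a-j$, and (C) follows from (M1).

By localization, $\IC_X$ is an iterated extension of the motives $i_{S!}A_j\tw{-j}$ with $0\leq j\leq m_i$. Each is a summand of $f_!\Q_{S'\times\A^j}$ for a finite \'etale cover $S'\to S$. This proves (S) in positive characteristic.

In characteristic zero, refinement only increases $m(x)$, so we may check (S) on a stratification satisfying (DB). Let $q>0$, and let $x$ be in the support of $\cH^q\DB^u_{S!}$. The stratum of $x$ has codimension at least $i+2q+1$ in $X$, so
$$m(x)\geq\lfloor(i+2q)/2\rfloor\geq j+q.$$
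Thus $\Q_{S!}\tw{-j}$ is $\ol m$-small, and (S) holds. The first assertion now follows from Theorem \ref{main}.

If $\wt X$ is paved, its cycle class map is an isomorphism \cite[Ex.~19.1.11]{Ful}. Passing to a summand gives (1).

For (2) we must show that \eqref{weak} is injective. Let $\Gamma\subset X\times\PP^1$ be the graph of a rational function whose fibers over $0$ and $\infty$ are allowable. By semicontinuity, the fibers are allowable over an open set $T\subsetneq\PP^1$ containing both points. By (C), the cycle $\Gamma_T$ has a class in $H^0(X\times T,\IC_X\tw a)$ which restricts to the classes of the two fibers. This group is a summand of $\CH^a(\wt X\times T)$, which is a quotient of $\CH^a(\wt X)$. Hence the two restrictions agree.
\end{proof}

For a Whitney stratification over $\C$, the map in (1) sends $\alpha$ to its class as an intersection chain, as in \cite[Prop.~2.5]{FR}. Indeed both classes lift to $IH^{2a}_{|\alpha|}(X)$, and by the cosupport condition such a lift is determined by its restriction to $U$.

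\section{Toric and Schubert varieties}\label{sec:schubert}

Toric varieties are assumed normal. A Schubert variety is the closure $X_w$ of an orbit $C_w$ of a Borel subgroup $B$ in $G/P$, where $G$ is semisimple and simply connected. We fix a maximal torus $T\subset B$ and the opposite Borel subgroup $B^-$.

\begin{theorem}\label{toricschubert}
Let $X$ be a projective toric variety or a Schubert variety, in any characteristic. Give $X$ the orbit stratification or any refinement of it. Then $\CH^a_{\ol m}(X,n)\cong H^{2a-n}(X,\IC_X(a))$ for all $a$ and $n$. Moreover, the map $\CH^{d-r}_{\ol m}(X)\to A^w_{r,\ol m}(X)$ and the cycle class map
$$A^w_{r,\ol m}(X)\otimes\Q_\ell\longrightarrow IH^{2d-2r}(X,\Q_\ell(d-r))$$
are isomorphisms. Over $\C$ we have $A^w_{r,\ol m}(X)\cong IH_{2r}(X,\Q)$.
\end{theorem}

In particular, Ross's groups satisfy Poincar\'e duality and the hard Lefschetz theorem on these varieties.

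\medskip
\textbf{Slices.} Let $\pi:\wt X\to X$ be a projective toric resolution or a Bott-Samelson resolution. By equivariance, each orbit $S$ has an open neighborhood $S\times N$ over which $\pi$ has the form $S\times\wt N\to S\times N$. Here $N$ is affine, and it is contracted to a point $o$ by a one-parameter subgroup with finitely many fixed points on $\wt N$. For $S=C_v\subset X_w\subset G/B$, the neighborhood is $X_w\cap vB^-B/B$ and the slice is $N=X_w\cap B^-vB/B$.

The attracting cells of Bia{\l}ynicki-Birula \cite{BB} pave $\wt N$, and the repelling cells pave the fiber over $o$. Likewise $\wt X$ is paved. Hence the orbit stratification is adapted, with constant Artin motives. It remains to prove the vanishing in (DB).

The argument below uses a symplectic form to reflect the range of Steenbrink's theorem. This device is familiar for symplectic singularities \cite{Ka, Ti}.

\begin{proposition}\label{vanishing}
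In characteristic zero and for $q>0$, the sheaves $\cH^q\DB^u_{C_w!}$ are supported in codimension greater than $2q$ in $X_w$.
\end{proposition}

\begin{proof}
We may assume $k=\C$. We may also assume $P=B$. Indeed, the preimage $V$ of a cell under the locally trivial map $G/B\to G/P$ is a union of cells. The bound for these cells gives the bound for $V$ by the exact triangles of \S\ref{sec:cycles}, and it descends by the K\"unneth formula.

The sheaves vanish on $C_w$. Let $C_v\subset X_w$ have codimension $i>0$, with slice $N$ as above, so that $\dim N=i$. Put $R=C_w\cap N$. Let $E$ denote the complement of $C_w$ in $\wt X$, and also its restriction to $\wt N$; both are normal crossing divisors. By \eqref{steenbrink} and the K\"unneth formula, we must show that
$$A^{u,q}:=H^q\bigl(\wt N,\Omega^u(\log E)(-E)\bigr)=0\qquad\text{for }2q\geq i.$$
Write $\cT=T_{\wt N}(-\log E)$ and $\omega=\omega_{\wt N}$.

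\smallskip
\textit{Step 1: $\det\cT$ is $T$-equivariantly trivial.} Let $\rho$ be half the sum of the roots of $B$, and let $L$ be the square root of $\omega_{G/B}^{-1}$. At a fixed point $yB$, the weight of $L$ is $-y\rho$, and the weight of $\det T_{C_y}$ is $\rho-y\rho$.

By \cite[Prop.~2.2.2]{BK}, we have $\omega_{\wt X}(E)^{-1}\cong\pi^*L$. The two linearizations differ by a character, and comparison at $wB$ shows that this character is $\rho$. The bundle $L$ is equivariantly constant on the opposite cell containing $N$. Hence the restriction of $\omega_{\wt X}(E)^{-1}$ to $\wt N$ is constant of weight $\rho-v\rho$. The determinant of the normal bundle of $\wt N$ is constant of the same weight. The claim follows, and with it $\cO(-E)\cong\omega$.

\smallskip
\textit{Step 2: $\cT$ is symplectic modulo a trivial subbundle.} The standard Poisson structure on $G$ induces a $T$-invariant Poisson bivector $\Pi$ on $\wt X$, which agrees on $C_w$ with the standard one on $G/B$ \cite{EL}. The components of $E$ are Poisson submanifolds, since each is obtained by replacing one minimal parabolic in the construction of $\wt X$ by the Poisson subgroup $B$. So $\Pi$ is logarithmic along $E$.

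By a theorem of Goodearl and Yakimov \cite{GY}, the variety $R=C_w\cap B^-vB/B$ is the $T$-orbit of a single symplectic leaf. As $R$ is dense in $\wt N$, the bivector restricts to a section $\Pi$ of $\wedge^2\cT$. Moreover, if its generic rank is $2b$ and $s=i-2b$, there are $\theta_1,\ldots,\theta_s\in\operatorname{Lie}T$ such that
$$\Pi^b\wedge\theta_1\wedge\cdots\wedge\theta_s\in H^0(\wt N,\det\cT)$$
is nonzero.

This section is $T$-invariant, so by Step 1 it is an invariant function on $\wt N$. Every orbit closure meets the proper fiber over $o$, so the function takes finitely many values and is constant. The section therefore vanishes nowhere. We obtain an exact sequence of vector bundles
$$0\to\cO^s\to\cT\to\cQ\to0,$$
in which $\cQ$ has rank $2b$ and $\Pi$ is nondegenerate on $\cQ^\vee$.

\smallskip
\textit{Step 3: reflection.} We have $\wedge^u\cT\otimes\omega=\Omega^{i-u}(\log E)(-E)$. Since $N$ is affine, \eqref{steenbrink} gives $H^q(\wedge^u\cT\otimes\omega)=0$ for $q>u$. The Koszul resolution
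$$\cdots\to\operatorname{Sym}^2(\cO^s)\otimes\wedge^{u-2}\cT\to\cO^s\otimes\wedge^{u-1}\cT\to\wedge^u\cT\to\wedge^u\cQ\to0$$
gives the same vanishing for $\wedge^u\cQ\otimes\omega$. Now $\wedge^u\cQ^\vee\cong\wedge^u\cQ\cong\wedge^{2b-u}\cQ$, so
$$H^q(\wt N,\wedge^u\cQ^\vee\otimes\omega)=0\qquad\text{for }q>\min(u,2b-u).$$
By Step 1, $\Omega^u(\log E)(-E)=\wedge^u\cT^\vee\otimes\omega$. This bundle is filtered by copies of $\wedge^{u'}\cQ^\vee\otimes\omega$ with $u-s\leq u'\leq u$. Thus if $2q\geq i=2b+s$, the group $A^{u,q}$ vanishes unless $s=0$ and $u=q=b$.

\smallskip
\textit{Step 4: the remaining group.} The de Rham differential makes $A^{\bullet,q}$ a complex. The contraction of $N$ is a map of pairs
$$\bigl(\A^1\times N,\ \A^1\times(N\setminus R)\bigr)\to(N,N\setminus R),$$
so it induces a map of complexes $A^{\bullet,q}\to A^{\bullet,q}\otimes\Omega^\bullet_{k[t]}$. At $t=1$ this is the identity. At $t=0$ it is zero, because $o\notin R$. The two evaluations are homotopic, so $A^{\bullet,q}$ is exact. For $2q\geq i$ it has at most one nonzero term by Step 3, and hence it is zero.
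\end{proof}

\begin{proof}[Proof of Theorem \ref{toricschubert}]
By Theorem \ref{paved} and the discussion of slices, we need only the vanishing in (DB) in characteristic zero. For Schubert varieties this is Proposition \ref{vanishing}, since the supports in question are unions of cells.

If $S$ is a torus orbit, take a toric resolution of $\ol S$ with boundary $E$. Then $\Omega^u(\log E)$ is trivial and $\cO(-E)$ is the canonical bundle. So $\cH^q\DB^u_{S!}=0$ for $q>0$ by Grauert-Riemenschneider vanishing.
\end{proof}

\begin{corollary}\label{KLcor}
For $v\leq w$ in the Weyl group of $G$, the Kazhdan-Lusztig polynomial is
$$P_{v,w}(t)=\sum_a\dim_\Q\CH^a_{\ol m}\bigl(X_w\cap vB^-B/B\bigr)\,t^a,$$
where the stratification is induced by the Schubert cells.
\end{corollary}

\begin{proof}
Condition (DB) passes to the open set $C_v\times N$, whose resolution $C_v\times\wt N$ is paved. So Theorem \ref{paved}(1) applies. This open set contracts to the point $vB$, so its intersection cohomology is the stalk of the intersection complex there. The Poincar\'e polynomial of that stalk is $P_{v,w}$ \cite{KL}.
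\end{proof}

\section{Necessity of a condition on differential forms}\label{sec:example}

We show that the extra hypotheses of Theorems \ref{zero} and \ref{paved} in characteristic zero cannot be dropped. The mechanism is that of Barbieri-Viale and Srinivas \cite{BVS}.

Let $k=\C$. Let $C=\{f_3=0\}\subset\PP^2$ be a cuspidal cubic, and let $\{f_4=0\}$ be a quartic meeting it transversally in smooth points $P_1,\ldots,P_{12}$. The surface
$$X=\{wf_3(x,y,z)+f_4(x,y,z)=0\}\subset\PP^3$$
is normal, with a single singular point $o$. Its blowup at $o$ is the blowup $\wt X$ of $\PP^2$ at the twelve points, and the fiber over $o$ is the proper transform of $C$. This fiber is the union of a point and an affine line, so it is paved. Here $\ol m=\ol0$ and $\IC_X=\Q_X$, and
$$H^2(X,\Q(1))=IH^2(X,\Q)=C^\perp\subset\operatorname{Pic}(\wt X)_\Q,$$
the first group being motivic cohomology.

Let $e_i$ be the exceptional curve over $P_i$. The class $e_1-e_2$ lies in $C^\perp$. Its restriction to $C$ is $P_1-P_2$, a nonzero element of $\operatorname{Pic}^0(C)\cong\C$, and this group has no torsion. On the other hand, if $o$ is a stratum, an allowable curve misses $o$, so its class restricts trivially to $C$.

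Hence no nonzero multiple of $e_1-e_2$ is the class of an allowable cycle, although the cohomology of $\wt X$ is spanned by algebraic cycles. In positive characteristic $P_1-P_2$ is torsion and the obstruction disappears, as Theorem \ref{paved} requires.

\section{Further questions}\label{sec:further}

\textbf{The equivalence relation of Friedlander and Ross.} The groups $A_{r,\ol p}(X)$ of \cite{FR} use families in which every fiber is allowable. Theorem \ref{toricschubert} shows that $A_{r,\ol m}(X)$ surjects onto intersection homology for projective toric and Schubert varieties. We have not proved injectivity. It would follow from a suitable version of Proposition \ref{efface} with control of all the fibers over $\Delta^1$.

\medskip
\textbf{Other singularities.} We make no claim about the middle perversity on an arbitrary variety. Even when the motivic intersection complex exists, condition (S) asks more than a bound on the cohomological degrees of its stalks: they must be built from varieties of dimension at most $m_i$. Is some such condition necessary for the conclusion of Theorem \ref{main}? In characteristic zero it would also be interesting to decide whether the vanishing in (DB) holds for spherical varieties and for nilpotent orbit closures.

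\medskip
\textbf{Integral coefficients.} Denominators enter through the decomposition (M2) and through Proposition \ref{ICexists}. We do not know which integral intersection homology classes of a Schubert variety are classes of allowable algebraic cycles.

\end{document}
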